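\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mM}{\mathcal M}
\newcommand{\mW}{\mathcal W}
\newcommand{\mK}{\mathcal K}
\newcommand{\mR}{\mathcal R}
\newcommand{\mO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}

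\title{$A_\infty$ relations for orientors without a $Pin$ hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a relatively $Pin$ Lagrangian $L\subset X$, Kedar and Solomon constructed orientors on moduli spaces of stable disk maps that satisfy $A_\infty$ relations. We remove the $Pin$ hypothesis, keeping their regularity assumptions. For any $L$, lifting the boundary holonomy of a disk to the Clifford algebra of $TL$ gives orientors that satisfy the same relations. They are not locally constant in general, but their derivative is exactly the curvature term of a cyclic unital $A_\infty$ algebra over $\R$. Locally constant orientors exist whenever $w_2(TL)$ vanishes on the kernel of $\pi_2(L)\to\pi_2(X)$. Without this condition they can fail to exist: for the real Grassmannian $\Gr(2,\R^5)$, every locally constant orientor for disks of minimal area is $2$-torsion.
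\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $L$ be a closed connected Lagrangian of dimension $n$ in a closed symplectic manifold $(X,\omega)$. The Fukaya $A_\infty$ operations of $L$ are integrals over the fibers of evaluation maps, and these fibers need not be orientable. Kedar and Solomon~\cite{KS1} replaced orientations by orientors, which convert coefficients at the inputs of a disk into a fiber orientation and a coefficient at the output. Their main theorem gives orientors satisfying $A_\infty$ relations when $L$ is relatively $Pin^\pm$. This hypothesis excludes real loci as simple as $\R P^2\times\R P^2\subset\C P^2\times\C P^2$ and $\Gr(2,\R^5)\subset\Gr(2,\C^5)$.

We prove the relations with no hypothesis on $w_1(TL)$ or $w_2(TL)$. The holonomy of $TL$ around the boundary of a disk has two lifts to the group $Pin$. We match them with the two orientations of the determinant line of the disk, compatibly with gluing. The orientation tensored with the corresponding lift is then well defined, even when neither factor is. This gives orientors with coefficients in the Clifford bundle of $TL$ (Theorems~\ref{main} and~\ref{properties}) and a cyclic unital curved $A_\infty$ algebra (Theorem~\ref{algebra}).

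The Clifford bundle has curvature, whereas the coefficients in~\cite{KS1} form a local system. Theorem~\ref{flat} gives the exact condition under which our construction can be carried out with a local system. It is strictly weaker than being relatively $Pin^\pm$. Theorem~\ref{grass} shows that for general $L$ no construction with local systems exists in characteristic zero.

\subsection{Previous developments}
Moduli spaces of disks were oriented in~\cite{FOOO} for relatively spin Lagrangians. The relatively $Pin^\pm$ case was studied in~\cite{So}, and the corresponding orientors and $A_\infty$ algebra were constructed in~\cite{KS1,KS2}. Our formula for the orientors is modeled on that of~\cite{KS1}. The recent constructions~\cite{AFOOO,Ra} assume relative spin structures.

Three earlier works dispense with the $Pin$ condition. Georgieva~\cite{Ge} computed the orientation local system of the moduli spaces for every $L$, and we use her monodromy formula. Zapolsky~\cite{Za} introduced condition~(O) below and used it to define Floer and quantum homology of monotone Lagrangians over $\Z$. Theorem~\ref{flat}(a) builds on his idea of using determinant lines as coefficients. Rezchikov~\cite{Re} defined integral Floer homology of exact Lagrangians. He uses a twisted group ring when $w_2$ vanishes on $\pi_2(L)$, and twisted chains on the based loop space for arbitrary oriented $L$. These works do not construct cyclic $A_\infty$ structures.

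That a Clifford bundle represents the twist $(w_1,w_2)$ goes back to Donovan and Karoubi~\cite{DK}. Cancelling the sign ambiguity of a determinant line against a boundary holonomy is the mechanism of the Freed--Witten anomaly~\cite{FW}. The derivative of holonomy is treated as in Chen's theory of iterated integrals~\cite{Ch}.

\subsection{Orientors}
For a submersion $f:M\to N$, let $\mK_f$ be the orientation local system of $\ker df$, placed in degree $\dim N-\dim M$. Let $A,B$ be graded real vector bundles over $M,N$. An \textbf{$f$-orientor of $A$ to $B$} is a continuous homogeneous bundle map
\[
Q:A\to\mK_f\otimes f^*B.
\]
We call $Q$ \textbf{flat} if $A,B$ are local systems and $Q$ is locally constant. Flat orientors make sense over any commutative ring, and they are the orientors of~\cite{KS1}. The \textbf{boundary} $\pa Q$ is obtained by restricting to $\pa M$ and contracting with the inward normal. Signs are specified in Section~\ref{conventions}.

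\subsection{Orientors for moduli spaces of stable maps}
Fix an $\omega$-tame almost complex structure $J$. Let $\Pi$ be a quotient of $H_2(X,L;\Z)$ to which $\omega$ and the Maslov index $\mu$ descend, and let $\beta_0\in\Pi$ be zero. Let $\mM_{k+1,l}(\beta)$ be the space of stable $J$-holomorphic disks of degree $\beta$ with cyclically ordered boundary marked points $z_0,\dots,z_k$ and $l$ interior marked points. Evaluation at $z_j$ is written $evb_j$, and the locus with smooth domain is written $\mM^\circ$.

As in~\cite{KS1}, we assume throughout that the stable maps are regular, the moduli spaces are smooth orbifolds with corners, the evaluation maps are smooth, and $evb_0$ is a submersion. This holds for real homogeneous pairs, which include both examples above~\cite{Ze,ST}. We do not treat virtual fundamental classes.

\begin{definition}
A \textbf{spin datum} is a Euclidean vector bundle $V\to L$ of rank $r\ge1$ with a metric connection, together with an orientation and a relative spin structure on $TL\oplus V$.
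\end{definition}

\emph{Every Lagrangian has a spin datum.} Indeed, take $V=TL$ with any metric connection. Then $TL\oplus V=TX|_L$ has a canonical orientation, and a canonical relative spin structure with background bundle $TX$.

Write $\Cl^j(V)$ for the even or odd part of the Clifford bundle, according to the parity of $j$. With $t$ a central variable of degree one, set
\[
\mR=\mR_V=\bigoplus_{j\in\Z}\Cl^j(V)\,t^j.
\]
Let $\Theta\in A^2(L;\mR^0)$ be the spinor curvature of $V$. The Clifford supertrace is a map $\tr:\mR\to o(TL)\otimes\E$, where $o$ denotes the orientation line and $\E$ is a graded vector space. See Section~\ref{cliffconv}.

For $k\ge0$, the boundary of $\mM_{k+1,l}(\beta)$ is covered by the gluing maps
\[
\vartheta:\mM_{k_1+1,I_1}(\beta_1)\,{}_{evb_i}\!\times_{evb_0}\mM_{k_2+1,I_2}(\beta_2)\to\pa\mM_{k+1,l}(\beta),
\]
where $k_1+k_2=k+1$, $1\le i\le k_1$, $I_1\sqcup I_2=\{1,\dots,l\}$ and $\beta_1+\beta_2=\beta$. Given orientors $Q_1,Q_2$ on the two factors, define $Q_1\circ_iQ_2$ on the fiber product by feeding the output of $Q_2$ into the $i$th input of $Q_1$, with Koszul signs. This is the composite that appears in~\cite[Theorem 1]{KS1}.

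\begin{thm}\label{main}
Let $V$ be a spin datum on $L$, for instance $V=TL$. For $k,l\ge0$ there are $evb_0$-orientors
\[
Q^\beta_{k,l}:\bigotimes_{j=1}^kevb_j^*\mR\to\mK_{evb_0}\otimes evb_0^*\mR
\]
of degree $2-k-2l$, surjective for $k\ge1$ and injective for $k\le1$, such that for every gluing map
\[
\vartheta^*\pa Q^\beta_{k,l}=(-1)^{i+ik_2+k}\,Q^{\beta_1}_{k_1,I_1}\circ_iQ^{\beta_2}_{k_2,I_2}.
\]
If the connection on $V$ is flat, the orientors are flat.
\end{thm}

The proof is completed in Section~\ref{proofmain}.

\begin{example}
Take $V=\det TL$ with its flat connection. Then $w_2(TL\oplus V)=w_2(TL)+w_1(TL)^2$, and $w_1(TL)^2=w_2(TX)|_L$. So $V$ underlies a spin datum exactly when $L$ is relatively $Pin^+$ or, equivalently, relatively $Pin^-$. In this case $\mR_V$ is the local system $\mR_L$ of~\cite{KS1}, and our construction is defined over $\Z$. We obtain orientors as in~\cite[Theorem 1]{KS1}, without the sign $(-1)^{\delta\mu(\beta_1)\mu(\beta_2)}$ that occurs there.
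\end{example}

\begin{example}\label{product}
Let $L=\R P^2\times\R P^2\subset\C P^2\times\C P^2$. Let $\ell_1,\ell_2$ be the tautological line bundles of the factors of $L$, with first Stiefel--Whitney classes $a,b$. The image of $H^2(X;\Z/2)$ is spanned by $a^2,b^2$, while $w_2(TL)=a^2+ab+b^2$. So $L$ is not relatively $Pin^\pm$. However, $V=\ell_1\oplus\ell_2$ is a flat spin datum, because $TL\oplus V$ is stably $4\ell_1\oplus4\ell_2$.
\end{example}

Let $Fi$ forget the last interior point, and let $Fb_i$ forget $z_i$. Let $\mO^{Fi}$ be the complex orientation of the fibers of $Fi$, and $\mO^{Fb}$ the \emph{clockwise} orientation of the fibers of $Fb_i$. For $i\le j$, let $c_{ij}:evb_j^*\mR\to evb_i^*\mR$ be parallel transport backward along the counterclockwise arc from $z_i$ to $z_j$, with indices read cyclically.

\begin{thm}\label{properties}
The orientors of Theorem~\ref{main} have the following properties.
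\begin{enumerate}
\item \emph{(Energy zero)} $Q^{\beta_0}_{2,0}$ is the product of $\mR$, and $Q^{\beta_0}_{0,1}$ is its unit.
\item \emph{(Forgetful maps)} On $\mM^\circ$ we have $Q^\beta_{k,l+1}=\mO^{Fi}\otimes Fi^*Q^\beta_{k,l}$ and
\[
Q^\beta_{k+1,l}(a_1,\dots,a_{k+1})=\mO^{Fb}\otimes(Fb_{k+1}^*Q^\beta_{k,l})(a_1,\dots,a_k)\cdot c_{k+1,k+2}^{-1}(a_{k+1}).
\]
\item \emph{(Cyclic symmetry)} For $k\ge1$, let $f$ replace $(z_0,\dots,z_k)$ by $(z_1,\dots,z_k,z_0)$. Put $P(a_1,\dots,a_k,a_0)=\tr\big(Q^\beta_{k,l}(a_1,\dots,a_k)\,a_0\big)\in o(T\mM_{k+1,l}(\beta))\otimes\E$. Then
\[
(f^*P)(a_2,\dots,a_k,a_0,a_1)=(-1)^{k+|a_1|\sum_{j\ne1}|a_j|}P(a_1,\dots,a_k,a_0).
\]
\item \emph{(The case $k=-1$)} Away from maps whose boundary has collapsed to a point, there are continuous sections $Q^\beta_{-1,l}$ of $o(T\mM_{0,l}(\beta))\otimes\E$ with $\tr Q^\beta_{0,l}=\mO^{Fb}\otimes Fb_0^*Q^\beta_{-1,l}$. On $\mM_{1,I_1}(\beta_1)\times_L\mM_{1,I_2}(\beta_2)$,
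\[
\vartheta^*\pa Q^\beta_{-1,l}=-\tr\big(Q^{\beta_1}_{0,I_1}\,Q^{\beta_2}_{0,I_2}\big).
\]
\item \emph{(Curvature)} Let $\circ_i\Theta$ denote insertion of $evb_i^*\Theta$ as the $i$th input. On $\mM^\circ$,
\[
\nabla Q^\beta_{k,l}=\sum_{i=1}^{k+1}(-1)^{i+k}(Fb_i)_*\big(Q^\beta_{k+1,l}\circ_i\Theta\big).
\]
\end{enumerate}
\end{thm}

The proof is in Sections~\ref{proofprops}--\ref{proofcurv}. Parts (a)--(d) extend Proposition~1 and Theorems~2--4 of~\cite{KS1}.

Part (e) takes the place of local constancy in Stokes' theorem. To integrate it near nodal disks we use the following description of the smooth structure.
\begin{itemize}
\item[(F)] For $k\ge0$, the maps $Fb_i:\mM_{k+2,0}(\beta)\to\mM_{k+1,0}(\beta)$ are locally of the form $(x,s)\mapsto s$ with $x\in\R$ or $x\in[0,\infty)$, or of the form $(x,y,s)\mapsto(xy,s)$ with $x,y\in[0,\infty)$.
\end{itemize}
These are the usual local forms of a universal curve. They hold for real homogeneous pairs, whose moduli spaces are built in~\cite{Ze} by cutting the real locus of a space of closed stable maps along its nodal divisor.

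Define operations on $A^*(L;\mR)$ by setting $\fq_0^{\beta_0}=\Theta$, taking $\fq_1^{\beta_0}$ to be the covariant differential $d$, and otherwise setting
\[
\fq_k^\beta(\alpha_1,\dots,\alpha_k)=(evb_0)_*\,Q^\beta_{k,0}(evb_1^*\alpha_1\otimes\dots\otimes evb_k^*\alpha_k).
\]

\begin{thm}\label{algebra}
Suppose $V$ is flat or \emph{(F)} holds. Then $\fq_k^\beta$ takes smooth forms to smooth forms, and for all $k\ge0$ and $\beta$,
\begin{equation}\label{ainf}
\sum_{\substack{k_1+k_2=k+1\\ \beta_1+\beta_2=\beta}}\ \sum_{i=1}^{k_1}(-1)^{i+ik_2+k}\,\fq^{\beta_1}_{k_1}\circ_i\fq^{\beta_2}_{k_2}=0.
\end{equation}
Thus the sums $\sum_\beta T^\beta\fq_k^\beta$ form a curved $A_\infty$ algebra over the Novikov ring, in the unshifted sign convention. It has strict unit $1$ and is cyclic for the nondegenerate pairing $\int_L\tr(\alpha\alpha')$. Its energy zero part is the curved differential graded algebra $(A^*(L;\mR),d,\Theta)$.
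\end{thm}

The proof is in Section~\ref{algsection}. Unless $V$ is flat, the curvature has a term of energy zero, which the definition in~\cite{KS2} does not permit. The next results say when this term can be avoided.

\subsection{Flat orientors}
The properties of $\mR$ used in our proofs are collected in the notion of a coefficient system, Definition~\ref{system}. Consider Zapolsky's condition:
\begin{itemize}
\item[(O)] $w_2(TL)$ vanishes on the kernel of $\pi_2(L)\to\pi_2(X)$.
\end{itemize}
Every relatively $Pin^\pm$ Lagrangian satisfies (O). So does every $L$ whose universal cover is spin, such as that of Example~\ref{product}.

\begin{thm}\label{flat}
\leavevmode
\begin{enumerate}
\item If \emph{(O)} holds, there is a flat coefficient system $\mR$ over $\Z$ whose fibers are nonzero and free, with a nondegenerate trace. Theorems~\ref{main} and~\ref{properties} hold for it with flat orientors and $\Theta=0$. Theorem~\ref{algebra} holds for $\mR\otimes\R$, without \emph{(F)}.
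\item If \emph{(O)} fails, then $2=0$ in every flat coefficient system.
\end{enumerate}
\end{thm}

The coefficient system is constructed in Section~\ref{flatsection}, where part (b) is also proved. The obstruction is not an artifact of Definition~\ref{system}, as the following result from Section~\ref{grasssection} shows.

\begin{thm}\label{grass}
Let $L=\Gr(p,\R^N)\subset\Gr(p,\C^N)$ with $N$ odd and $2\le p\le N-2$. Take $\Pi=H_2(X,L;\Z)/\ker(\mu\oplus\omega)$, and let $\beta$ be the class of half a real line. For all $k,l\ge0$ and all local systems $A$ on $L^k$ and $B$ on $L$, every flat $evb_0$-orientor $Q$ of $(evb_1,\dots,evb_k)^*A$ to $B$ on $\mM_{k+1,l}(\beta)$ satisfies $2Q=0$.
\end{thm}

\subsection{Outline}
Section~\ref{conventions} fixes signs, and Section~\ref{disks} recalls what we need about determinant lines. Section~\ref{systems} constructs the Clifford and flat coefficient systems. Section~\ref{gluing} turns a coefficient system into orientors and proves their relations. The last two sections treat the $A_\infty$ algebra and the Grassmannians.

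\section{Conventions}\label{conventions}

\subsection{Orientation conventions}
The Koszul rule applies whenever graded elements or maps are interchanged. For example, let $\Lambda,\Lambda'$ be graded lines and $\mR$ a graded algebra. Then
\[
a\cdot(\lambda\otimes g)=(-1)^{|a||\lambda|}\lambda\otimes ag,\qquad
(\lambda\otimes g)(\lambda'\otimes g')=(-1)^{|g||\lambda'|}\lambda\otimes\lambda'\otimes gg'.
\]

For a real vector space $W$, the line $o(W)$ is generated by the orientations of $W$, opposite orientations being negatives of each other. It has degree $-\dim W$. An ordered basis $w$ gives a generator $[w]$. An exact sequence $0\to W'\to W\to W''\to0$ gives
\[
o(W')\otimes o(W'')\cong o(W),\qquad[w']\otimes[w'']\mapsto[w'',w'].
\]
In particular $\mK_f\otimes f^*\mK_g\cong\mK_{g\circ f}$. Along the boundary of a fiber of $f$, with inward normal $\nu$, define $b[w,\nu]=[w]$. The map $b$ has degree one, and $\pa Q=b\circ Q$.

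\subsection{Pushforward}
Let $f:M\to N$ be a proper submersion with $\pa N=\emptyset$, and let $B$ be a graded bundle with connection on $N$. In fiber coordinates $x_1,\dots,x_m$, put
\[
\varpi_f=dx_1\wedge\dots\wedge dx_m\otimes[\pa_{x_1},\dots,\pa_{x_m}].
\]
The pushforward $f_*:A^*(M;\mK_f\otimes f^*B)\to A^*(N;B)$ sends $\varphi\,\varpi_f\,f^*\eta$ to $(\int\varphi\,|dx|)\,\eta$ and kills terms of lower vertical degree.

The element $\varpi_f$ has degree zero, and $\varpi_f\varpi_g=\varpi_{g\circ f}$. So pushforward is compatible, without signs, with composition, with base change, and with forms and bundle maps pulled back from $N$. Stokes' theorem reads
\begin{equation}\label{stokes}
d f_*\xi=f_*d\xi+(f|_{\pa M})_*(b\,\xi).
\end{equation}
To check the sign, take $N$ a point and $\xi=\varphi\,dx_1\wedge\dots\wedge dx_{m-1}\otimes[\pa_{x_1},\dots,\pa_{x_m}]$ on $\{x_m\ge0\}$. The terms on the right are $(-1)^m$ and $(-1)^{m-1}$ times $\int_{x_m=0}\varphi$.

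\subsection{Clifford algebras}\label{cliffconv}
We use the relation $v^2=|v|^2$ in $\Cl(V_x)$; see~\cite{LM} for background. The unit vectors generate a group $Pin(V_x)$, which double covers $O(V_x)$. An element $g$ lifts $h\in O(V_x)$ precisely when the algebra automorphism induced by $h$ is
\begin{equation}\label{twisted}
h(a)=(-1)^{|g||a|}gag^{-1}.
\end{equation}
The commutator identifies the Lie algebra $\bigwedge^2V_x\subset\Cl(V_x)$ with $\mathfrak{so}(V_x)$, and $\Theta$ corresponds to the curvature of $V$. Hence $d^2=[\Theta,\cdot\,]$ on $A^*(L;\mR_V)$, and $d\Theta=0$.

Let $\E$ have a basis $t^j$, for $j\equiv r\bmod2$, with $t^j$ in degree $j+n$. The orientation of $TL\oplus V$ identifies $\bigwedge^rV$ with the line $o(TL)$. Set $\tr(at^j)=a_{\rm top}\otimes t^j$, where $a_{\rm top}$ is the component of $a$ in $\bigwedge^rV$. This map is parallel and has degree zero. A product of two monomials in an orthonormal basis has a top component exactly when their index sets are complementary. It follows that $\tr(aa')$ is a nondegenerate pairing and that
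\begin{equation}\label{trace}
\tr(aa')=(-1)^{|a||a'|}\tr(a'a).
\end{equation}

\section{Disks and determinant lines}\label{disks}

\subsection{Families of disks}
A \textbf{domain} $\Sigma$ is a tree of copies of $D^2$ joined at boundary nodes, with trees of spheres attached at interior points. We regard $\pa\Sigma$ as one loop, which runs counterclockwise and changes component at each node. A \textbf{base point} is a point $z\in\pa\Sigma$ other than a node. A \textbf{disk} is a continuous map $u:(\Sigma,\pa\Sigma)\to(X,L)$ that is smooth on each component.

Given based domains $(\Sigma_1,z)$ and $(\Sigma_2,z')$ and a non-nodal point $\zeta\in\pa\Sigma_1\setminus\{z\}$, form $\Sigma_1\#_\zeta\Sigma_2$ by identifying $\zeta$ with $z'$. Its base point is $z$. We use the same notation for disks and bundles that agree at the node.

A \textbf{family of disks} consists of a continuous family of domains over a manifold with corners, in which nodes may be smoothed, and a continuous map from the total space to $X$. We require the map to restrict to a disk on each fiber, with locally bounded boundary length. Moduli spaces of stable maps are locally families of disks, since boundary length is bounded in terms of area~\cite{GS}.

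\begin{lemma}\label{continuity}
For a connection on a vector bundle over $L$, parallel transport along boundary arcs is continuous in families of disks.
\end{lemma}

\begin{proof}
Take a convergent sequence of arcs. After reparametrizing and passing to a subsequence, they are uniformly Lipschitz paths $\gamma_m$ converging uniformly to a parametrization $\gamma$ of the limit arc. Then $\dot\gamma_m\to\dot\gamma$ weakly. In local trivializations, transport solves $\dot g_m=g_mA_{\gamma_m}(\dot\gamma_m)$. The $g_m$ are uniformly Lipschitz, and every uniform limit of them solves $\dot g=gA_\gamma(\dot\gamma)$. Uniqueness of solutions proves the claim.
\end{proof}

A smoothing of $\Sigma$ collapses onto $\Sigma$, so maps and bundles on $\Sigma$ extend to its smoothings. Moreover, nodal domains lie in the boundary or in codimension two in the space of domains. Thus disks and bundles can be deformed to have domain $D^2$, and so can loops of them. We call this \textbf{smoothing}.

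\subsection{Determinant lines}
Let $(E,F)$ be a complex bundle on $\Sigma$ with a totally real boundary condition. Let $D$ be a real Cauchy--Riemann operator, acting on sections that match at the nodes, and let $D^z$ be its restriction to sections vanishing at $z$. Put
\[
o(D)=o(\ker D)\otimes o(\coker D)^\vee,\qquad\Lambda=o(D^z).
\]
The line $\Lambda$ has degree $-\mu(E,F)$. It is independent of $D$, since the operators form an affine space. For $(E,F)=(u^*TX,u^*TL)$ we write $D_u$ and $\Lambda(u,z)$. For a constant disk, $\Lambda$ is canonically trivial. We use the following known facts.
\begin{enumerate}[label=(D\arabic*)]
\item By linear gluing, the lines $\Lambda$ form a local system over any family, including families in which nodes are smoothed. See~\cite[Chapter 8]{FOOO}, \cite{WW} and~\cite[Section 2]{Ge}.
\item Exact sequences of Fredholm operators give isomorphisms of determinant lines that are continuous, associative and compatible with the Koszul rule~\cite{Zi,WW}. Restriction from $\Sigma_1\#_\zeta\Sigma_2$ to $\Sigma_1$ gives $\Lambda_2\otimes\Lambda_1\cong\Lambda$. Evaluation at $z$ gives $\Lambda\otimes o(F_z)\cong o(D)$.
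\item Let $(E,F)$ be a bundle pair over $S^1\times(D^2,\pa D^2)$ of Maslov index $\mu$, and let $a=\langle w_1(F),S^1\times\{z\}\rangle$. The monodromy of $o(D)$ around $S^1$ is $(\mu+1)a+\langle w_2(F),S^1\times\pa D^2\rangle\in\Z/2$. See~\cite[Theorem 1.1]{Ge}.
\end{enumerate}
By (D2) and (D3), the monodromy of $\Lambda$ is
\begin{equation}\label{monodromy}
\mu a+\langle w_2(F),S^1\times\pa D^2\rangle.
\end{equation}

\section{Coefficient systems}\label{systems}

\subsection{Definition}
Let $\mR\to L$ be a bundle of $\Z$-graded unital associative real algebras, of finite rank in each degree, with a connection by derivations. Let $\Theta\in A^2(L;\mR^0)$ satisfy $d^2=[\Theta,\cdot\,]$ and $d\Theta=0$.

For a disk $u$, let $c_{zz'}:\mR_{u(z')}\to\mR_{u(z)}$ be transport backward along the arc from $z$ to $z'$. Let $h$ be the corresponding map for the full loop at $z$. In a smooth family with domain $D^2$, define a one-form on the parameter space by
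\[
\Theta_{zz'}(\pa_s)=\int_z^{z'}c_{z\theta}\,\Theta(\pa_su,\pa_\theta u)\,d\theta,
\]
and write $\Theta_\pa$ for the integral over the full loop. If $\nabla_\theta a=0$, then $\nabla_\theta\nabla_sa=-[\Theta(\pa_su,\pa_\theta u),a]$. Integrating in $\theta$ gives
\begin{equation}\label{variation}
\nabla c_{zz'}=\ad(\Theta_{zz'})\circ c_{zz'}.
\end{equation}

\begin{definition}\label{system}
A \textbf{coefficient system} is such a pair $(\mR,\Theta)$, together with an element
\[
\sigma(u,z)=\lambda\otimes g\in\Lambda(u,z)\otimes\mR_{u(z)}
\]
for each based disk, where $\lambda$ is an orientation and $g$ is invertible of degree $\mu(u)$. We require $\sigma$ to be invariant under isomorphisms, to be continuous in families, and to satisfy the following.
\begin{enumerate}[label=(C\arabic*)]
\item $\sigma=1\otimes1$ for a constant map from $D^2$.
\item $\sigma(u,z)\,a=h(a)\,\sigma(u,z)$ for all $a\in\mR_{u(z)}$.
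\item $\sigma(u_1\#_\zeta u_2,z)=c_{z\zeta}\big(\sigma(u_2,z')\big)\,\sigma(u_1,z)$.
\item In smooth families with domain $D^2$, $\sigma$ is smooth and $\nabla\sigma=\Theta_\pa\,\sigma$.
\end{enumerate}
The system is \textbf{flat} if $\mR$ is a local system, $\Theta=0$ and $\sigma$ is locally constant. For flat systems we allow any rank and any commutative ground ring. A \textbf{trace} is a parallel map $\tr:\mR\to o(TL)\otimes\E$ of degree zero that satisfies~\eqref{trace}, where $\E$ is a graded module.
\end{definition}

The element $\sigma$ has total degree zero. Applying (C4) to a fixed map from $D^2$ with moving base point gives
\begin{equation}\label{basepoint}
c_{zz'}\,\sigma(u,z')=\sigma(u,z),
\end{equation}
where $\Lambda$ is also transported along the arc.

\subsection{Clifford coefficient systems}

\begin{proposition}\label{clifford}
For every spin datum $V$, the pair $(\mR_V,\Theta)$ extends to a coefficient system. It is flat if $V$ is flat.
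\end{proposition}

The proof follows two lemmas. We construct $\sigma$ for all linear boundary problems at once, because these are classified by the Maslov index alone.

A \textbf{transport} on a Euclidean bundle $V\to\pa\Sigma$ assigns to each arc an isometry between the fibers at its ends, continuously and compatibly with concatenation. Two transports differ by a path in $O(V_z)$ that starts at the identity. So the transports form a contractible space.

A \textbf{boundary problem} $\fd$ consists of
\begin{itemize}
\item a based domain $(\Sigma,z)$ with a bundle pair $(E,F)$ of rank $n$;
\item a Euclidean bundle $V\to\pa\Sigma$ of rank $r$, with a transport;
\item an orientation and an isomorphism class of spin structures on $F\oplus V$.
\end{itemize}
In a family, all of these vary continuously. In particular, the spin structures are locally induced from the total space of the boundaries. Let $\mu$ be the Maslov index of $\fd$, and let $h\in O(V_z)$ be the transport around the full loop. Since $F\oplus V$ is oriented, $\det h=(-1)^\mu$. Define
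\[
T(\fd)=\{\lambda\otimes gt^\mu:\lambda\text{ an orientation of }\Lambda,\ g\in Pin(V_z)\text{ a lift of }h\}.
\]
This set has two elements, which differ by a sign. Over a family, $T$ is a double cover.

Adding trivial summands to $(E,F)$ or to $V$ does not change $T$. We may therefore assume $n\ge2$ and $r\ge3$.

\begin{lemma}\label{nomonodromy}
The double cover $T$ is trivial over every loop of boundary problems.
\end{lemma}

\begin{proof}
By smoothing, we may assume that the boundaries form the torus $S^1\times\pa D^2$ and that $z$ is constant. We identify classes of degree two on the torus with their values in $\Z/2$. Let $a$ be as in (D3), and recall that $w_1(V)=w_1(F)$.

We claim that the lifts of $h$ have monodromy $\mu a+w_2(V)$. Neither side changes if we stabilize $V$ or change its transport. Stable bundles on the torus are classified by $w_1$ and $w_2$. If $w_1(\ell),w_1(\ell')$ form a basis of $H^1$, then $\ell\oplus\ell'\oplus(\ell\otimes\ell')$ has $w_1=0$ and $w_2\ne0$. So we may assume that $V$ is a sum of flat line bundles $\ell_j$.

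Let $a_j,m_j$ be the values of $w_1(\ell_j)$ on $S^1$ and $\pa D^2$. The lifts of $h$ are $\pm\prod_{m_j=1}v_j$, where $v_j\in\ell_j$ is a unit vector. Their monodromy is $\sum_ja_jm_j$. On the other hand,
\[
w_2(V)=\sum_{i\ne j}a_im_j=\mu a+\sum_ja_jm_j.
\]
This proves the claim.

Together with~\eqref{monodromy}, it shows that the monodromy of $T$ is
\[
w_2(F)+w_2(V)=w_2(F\oplus V)+w_1(F)^2.
\]
The first term on the right vanishes, because the spin structure on the boundary circle returns to its isomorphism class and hence extends over the torus. The second vanishes, because squares of classes of degree one on a torus are zero.
\end{proof}

A \textbf{glued pair} consists of $\fd_1,\fd_2$, a point $\zeta$, and identifications of the fibers of $F$ and of $V$ at the node that preserve the orientation of $F\oplus V$. It determines a boundary problem $\fd_1\#_\zeta\fd_2$.

\begin{lemma}\label{connected}
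Any two boundary problems with the same Maslov index are joined by a path. The same holds for glued pairs with given indices $\mu_1,\mu_2$.
\end{lemma}

\begin{proof}
By smoothing, assume the domain is $D^2$. Bundle pairs over $D^2$ are classified by rank and Maslov index~\cite[Appendix C]{MS}. So $(E,F)$ is isomorphic to a standard pair of rank one plus a trivial pair of rank $n-1$. Likewise, $V\cong\ell\oplus\R^{r-1}$, where $\ell$ is determined by the parity of $\mu$. A reflection of $\R^{r-1}$ exchanges the two orientations of $F\oplus V$. A full loop of rotations of $\R^2\subset\R^{r-1}$ exchanges the two spin structures. Since the transports form a connected space, the first claim follows.

For a glued pair, deform $\fd_1$ and $\fd_2$ to these models, carrying along $\zeta$ and the identifications. The point $\zeta$ ranges over the connected set $\pa D^2\setminus\{z\}$. The identifications form a torsor for
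\[
\{(A,B)\in GL_n(\R)\times O(r):\det A\det B>0\},
\]
which has two components. Reflecting one trivial summand of $F$ and one of $V$ in $\fd_2$ exchanges these components. This operation is a constant rotation of a trivial plane in $F\oplus V$, so it preserves the orientation and the class of the spin structure.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{clifford}]
Let $G_m$ be the set of rules $\tau(\fd)\in T(\fd)$, defined on boundary problems of index $m$, that are invariant under isomorphisms and continuous in families. By Lemmas~\ref{nomonodromy} and~\ref{connected}, $G_m$ has exactly two elements, which differ by a sign.

The holonomy of $\fd_1\#_\zeta\fd_2$ is $c_{z\zeta}h_2c_{z\zeta}^{-1}h_1$. So for $\tau_j\in G_{m_j}$,
\[
c_{z\zeta}\big(\tau_2(\fd_2)\big)\,\tau_1(\fd_1)\in T(\fd_1\#_\zeta\fd_2).
\]
This expression is continuous in the glued pair. By Lemma~\ref{connected}, a unique element $\tau_2\tau_1\in G_{m_1+m_2}$ agrees with it on all glued pairs.

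The resulting product on $G=\bigsqcup_mG_m$ is associative. To see this, attach $\fd_3$ to $\fd_2$ at $\zeta'$, and $\fd_2$ to $\fd_1$ at $\zeta$. By (D2), both $(\tau_3\tau_2)\tau_1$ and $\tau_3(\tau_2\tau_1)$ take the value
\[
c_{z\zeta'}\big(\tau_3(\fd_3)\big)\,c_{z\zeta}\big(\tau_2(\fd_2)\big)\,\tau_1(\fd_1)
\]
on this chain. The product also commutes with sign changes in each factor. Hence $G_0$ contains a unique idempotent, this idempotent is a unit, and $G$ is a group. It is a central extension of $\Z$ by $\{\pm1\}$.

Choose $\tau\in G_1$, and put $\sigma(\fd)=\tau^\mu(\fd)$. Then (C3) holds by construction. For trivial boundary problems the element $1\otimes1$ is idempotent under gluing, which gives (C1).

Now let $(u,z)$ be a based disk. It gives a boundary problem by pulling back $TX$, $TL$ and $V$. The class of spin structures comes from the relative spin structure, by smoothing the interior nodes and trivializing the background bundle over each disk component~\cite[Section 8.1]{FOOO}. For $V=TL$, it is the class given by a trivialization of $u^*TX$. This assignment respects $\#_\zeta$. By Lemma~\ref{continuity}, it takes families to families. So we obtain $\sigma(u,z)$ satisfying (C1) and (C3).

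Write $\sigma=\lambda\otimes gt^\mu$. By~\eqref{twisted},
\[
\sigma a=(-1)^{\mu|a|}\lambda\otimes h(a)gt^\mu=h(a)\sigma,
\]
which is (C2). In a smooth family, $g$ is a continuous lift of $h$, so it is smooth. The form $(\nabla g)g^{-1}$ takes values in $\bigwedge^2V$, and $\ad$ maps it to $(\nabla h)h^{-1}=\ad\Theta_\pa$, by~\eqref{variation}. As $\ad$ is injective on $\bigwedge^2V$, (C4) follows. If $V$ is flat, then $h$ is locally constant, and so is $\sigma$.
\end{proof}

The other choice of $\tau\in G_1$ multiplies $\sigma(u,z)$ by $(-1)^{\mu(u)}$.

\subsection{Flat coefficient systems}\label{flatsection}

\begin{proof}[Proof of Theorem~\ref{flat}]
Fix $x\in L$, and consider based disks with $u(z)=x$. By smoothing, their deformation classes form $\pi_2(X,L,x)$. A loop of such disks at the constant disk represents an element of $\pi_3(X,L,x)$. By~\eqref{monodromy}, the monodromy of $\Lambda$ along it is the value of $w_2(TL)$ on the image of this element in $\pi_2(L)$. These images make up the kernel of $\pi_2(L)\to\pi_2(X)$.

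If (O) fails, some such loop reverses $\Lambda$. It acts trivially on $\mR_x$, since $u(z)$ does not move. Local constancy of $\sigma$ and (C1) give $1=-1$ in $\mR_x$. This proves (b).

Suppose (O) holds. Then $\Lambda$ has no monodromy on the class of the constant disk. Attaching a fixed disk is a homotopy equivalence from this class to any other, and it tensors $\Lambda$ with a fixed line. So $\Lambda$ has no monodromy on any class $\alpha\in\pi_2(X,L,x)$, and it defines a line $\Lambda(\alpha)$ over $\Z$. Put
\[
\mathcal U_x=\bigoplus_{\alpha\in\pi_2(X,L,x)}\Lambda(\alpha)^\vee,\qquad\sigma(u,z)=\lambda\otimes\lambda^\vee.
\]
The map $(u,z)\mapsto u(z)$ has the homotopy lifting property. Hence the $\mathcal U_x$ form a local system, and $\sigma$ is locally constant.

For disks $u,v$ based at $x$, let $u*v$ be a constant disk with $u$ and $v$ attached, in this order, after the base point. Then $\Lambda(u*v)=\Lambda(u)\otimes\Lambda(v)$. Define a product on $\mathcal U_x$ by
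\[
\sigma(u)\sigma(v)=\sigma(u*v).
\]
It is parallel. It is associative, since $(u*v)*w$ and $u*(v*w)$ both deform to a constant disk with $u,v,w$ attached. The constant disk gives a unit, and (C1) holds. Generators of $\Lambda(\alpha)^\vee$ are invertible because $\pi_2(X,L,x)$ is a group.

To prove (C3), smooth $u_1$. Slide $\zeta$ backward to $z$, deforming $u_2$ so that it stays attached. Both sides of (C3) are locally constant in this family. The limit is of the form $u_2*u_1$, where (C3) is the definition of the product.

Now slide $\zeta$ forward to $z$ instead. The limit is of the form $u_1*v$, and $c_{z\zeta}$ becomes $h$. So (C3) gives $\sigma(u_1)\sigma(v)=h(\sigma(v))\sigma(u_1)$. Every $v$ arises in this way, and $\sigma(u_1)$ has total degree zero. Removing the factor $\Lambda(v)$ gives (C2).

To obtain a trace, let $\mR=\mathcal U\otimes\mR_{\det TL}$, with the total grading and with the product in which the two factors commute \emph{without} signs. Replace $\sigma$ by $\sigma\otimes1$. Only (C2) needs checking, for $a$ in the second factor. There $h(a)=(-1)^{\mu|a|}a$, and this sign cancels the sign of moving $a$ past $\lambda$.

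Put $\tr(y\otimes a)=y_0\tr(a)$, where $y_0$ is the coefficient of the unit in $y\in\mathcal U_x$. We have $(yy')_0=(y'y)_0$, and $\mR_{\det TL}$ is commutative as an ungraded ring. Moreover, $\tr$ vanishes in even degree, so the sign in~\eqref{trace} is $+1$ whenever either side is nonzero. Thus $\tr$ is a trace. It is nondegenerate because the generators of both factors are invertible.

The remaining claims of (a) follow from Sections~\ref{gluing} and~\ref{algsection}, which apply to every flat coefficient system with a trace.
\end{proof}

\section{Orientors and the gluing map}\label{gluing}
Fix a coefficient system $(\mR,\Theta,\sigma)$ with a trace. We prove Theorems~\ref{main} and~\ref{properties} in this generality. The stated versions then follow from Proposition~\ref{clifford}.

\subsection{Orientors on moduli spaces}
Identify a smooth domain with the upper half plane, with $z_0=\infty$. Let $C_{k,l}$ be the space of configurations $z_1<\dots<z_k$, $w_1,\dots,w_l$. The affine group acts on it. Its Lie algebra $\mathfrak a$ is spanned by the translation $e_1$ and the dilation $e_2$. Write $\mW$ for the quotient and $o(\mW)=o(TC_{k,l})\otimes o(\mathfrak a)^\vee$. Define a generator $O=O_{k,l}$ of $o(\mW)$, of degree $2-k-2l$, by
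\begin{equation}\label{domain}
[-\pa_{z_1},\dots,-\pa_{z_k},\pa_w]=[e_1,e_2,O].
\end{equation}
Here $\pa_w$ stands for the complex orientation of the interior points.

On $\mM^\circ$, regularity gives an exact sequence
\[
0\to\mathfrak a\to\ker D_u^{z_0}\oplus TC_{k,l}\to\ker d(evb_0)\to0,
\]
and $D_u^{z_0}$ is surjective because $evb_0$ is a submersion. Hence
\begin{equation}\label{splitting}
\mK_{evb_0}\cong o(\mW)\otimes\Lambda(u,z_0).
\end{equation}
Thus $\lambda\mapsto O\otimes\lambda$ is an isomorphism of local systems $\Lambda\to\mK_{evb_0}$ on $\mM^\circ$. It extends uniquely to the whole moduli space, because the complement of $\mM^\circ$ consists of the boundary and strata of codimension at least two. Define
\begin{equation}\label{defQ}
Q^\beta_{k,l}=O_{k,l}\otimes Y_u,\qquad Y_u(a_1,\dots,a_k)=c_{01}(a_1)\cdots c_{0k}(a_k)\,\sigma(u,z_0).
\end{equation}
This orientor has degree $2-k-2l$. It is continuous by Lemma~\ref{continuity}, and it is flat if the coefficient system is flat. The injectivity and surjectivity in Theorem~\ref{main} follow from the invertibility of $\sigma$.

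\subsection{Gluing map signs}
Fix a gluing map $\vartheta$ with $k\ge0$, and put $s=i+ik_2+k$. Subscripts $1,2$ refer to the two factors. The fiber orientation line of the fiber product is $\mK_2\otimes\mK_1$. By~\eqref{splitting} and the Koszul rule, we identify it with $o(\mW_2)\otimes o(\mW_1)\otimes\Lambda_2\otimes\Lambda_1$.

\begin{lemma}\label{sign}
For $\lambda\in\Lambda=\Lambda_2\otimes\Lambda_1$, we have $b(O\otimes\lambda)=(-1)^{s+k_1k_2}\,O_2\otimes O_1\otimes\lambda$.
\end{lemma}

\begin{proof}
Adding an interior marked point tensors both sides with the same even factor $\mO^{Fi}$. So we may assume that both components have stable domains. It suffices to work at a map with exactly one node.

Near such a map, the projection to the product of $L$ with the moduli space of domains is a submersion, and the face is the preimage of a face. The orientation line of its fibers is $\Lambda$. This identification is continuous up to the face, because linear gluing describes the differential of nonlinear gluing~\cite[Section 8.3]{FOOO}. So $b$ acts only on the factor $o(\mW)$, and it remains to compute $bO$.

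Let $y_1<\dots<y_{k_1}$ be the boundary coordinates of the first component, with the node at $y_i$. Near the face, the marked points of the second component are $y_i+\varepsilon x$, where $\varepsilon>0$ and $x$ runs over a slice for $\mW_2$. By~\eqref{domain}, they contribute $[\pa_{y_i},\pa_\varepsilon,O_2]$ to the orientation of $C_{k,l}$. That orientation is therefore
\begin{multline*}
-[-\pa_{y_1},\dots,-\pa_{y_i},\pa_\varepsilon,O_2,-\pa_{y_{i+1}},\dots,-\pa_{y_{k_1}},\pa_w]\\
=(-1)^{1+(k_2+1)(k_1-i)+k_2}\,[e_1,e_2,O_1,O_2,\pa_\varepsilon].
\end{multline*}
The vector $\pa_\varepsilon$ points inward, and $[O_1,O_2]=O_2\otimes O_1$. Since $k_1+k_2=k+1$, the exponent is congruent to $s+k_1k_2$ modulo $2$.
\end{proof}

\subsection{Proof for \texorpdfstring{$k\ge0$}{nonnegative k}}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u=u_1\#_\zeta u_2$. Write $c^1,c^2$ for transport on the two pieces, and put $c=c^1_{0i}$. Let $h_2$ be the holonomy of $u_2$ at the node. Since the boundary loop of $u$ traverses $\pa u_2$ on reaching the node,
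\[
c_{0j}=\begin{cases}
c^1_{0j},&j<i,\\
c\circ c^2_{0,j-i+1},&i\le j<i+k_2,\\
(c\,h_2\,c^{-1})\circ c^1_{0,j-k_2+1},&j\ge i+k_2.
\end{cases}
\]
By (C3), $\sigma(u,z_0)=c(\sigma_2)\sigma_1$. By (C2), $(ch_2c^{-1})(a)\,c(\sigma_2)=c(\sigma_2)\,a$ for every $a$. In~\eqref{defQ}, move $c(\sigma_2)$ to the left past the factors with $j\ge i+k_2$. This removes $ch_2c^{-1}$ from each of them and gives
\[
Y_u(a_1,\dots,a_k)=Y_{u_1}\big(a_1,\dots,a_{i-1},Y_{u_2}(a_i,\dots,a_{i+k_2-1}),a_{i+k_2},\dots,a_k\big).
\]

Now compute $Q_1\circ_iQ_2$. The sign of moving $Q_2$ past $a_1,\dots,a_{i-1}$ cancels the sign of moving $O_2$ back to the front. Moving $Q_1$ past $O_2$ contributes $(-1)^{k_1k_2}$. So
\[
Q_1\circ_iQ_2=(-1)^{k_1k_2}\,O_2\otimes O_1\otimes Y_u.
\]
By Lemma~\ref{sign}, $\vartheta^*\pa Q=(-1)^{s+k_1k_2}\,O_2\otimes O_1\otimes Y_u$. The theorem follows.
\end{proof}

\subsection{Forgetful maps and cyclic symmetry}\label{proofprops}

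\begin{proof}[Proof of Theorem~\ref{properties}(a)--(c)]
At $z_1=0$, $z_2=1$ we have $e_1=\pa_{z_1}+\pa_{z_2}$ and $e_2=\pa_{z_2}$. At $w_1=\sqrt{-1}$, the pair $e_1,e_2$ is a complex oriented basis. So $O_{2,0}=O_{0,1}=1$, and (a) follows from (C1).

By~\eqref{domain}, $O_{k,l+1}=\mO^{Fi}\otimes O_{k,l}$. With respect to $Fb_i$, for $1\le i\le k+1$, the same formula gives
\begin{equation}\label{forget}
O_{k+1,l}=(-1)^{k+1-i}\,\mO^{Fb}\otimes O_{k,l}.
\end{equation}
On $\mM_{k+2,l}(\beta)$ we have $h=c_{0,k+1}c_{k+1,k+2}$. So (C2) gives $c_{0,k+1}(a)\,\sigma=\sigma\,c_{k+1,k+2}^{-1}(a)$. Together these prove (b).

By continuity, it suffices to prove (c) on $\mM^\circ$. There $o(T\mM^\circ)=o(\mW)\otimes o(D_u)$, independently of which boundary point is labeled zero. By (D2), the trace gives maps
\[
\tr:\Lambda(u,z)\otimes\mR_{u(z)}\to o(D_u)\otimes\E.
\]
They are invariant under transport in $z$. By~\eqref{trace}, they satisfy $\tr(ay)=(-1)^{|a||y|}\tr(ya)$ for $a\in\mR$ and $y\in\Lambda\otimes\mR$. Using (C2), then~\eqref{basepoint}, and then this symmetry, we get
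\begin{align*}
\tr\big(Y_u(a_1,\dots,a_k)\,a_0\big)
&=\tr\big(c_{01}(a_1)\cdots c_{0k}(a_k)\,c_{0,k+1}(a_0)\,\sigma(u,z_0)\big)\\
&=\tr\big(a_1\,c_{12}(a_2)\cdots c_{1,k+1}(a_0)\,\sigma(u,z_1)\big)\\
&=(-1)^{|a_1|\sum_{j\ne1}|a_j|}\tr\big(c_{12}(a_2)\cdots c_{1,k+1}(a_0)\,\sigma(u,z_1)\,a_1\big).
\end{align*}
Up to a sign depending only on $k$ and $l$, the orientation $O$ is the quotient of $[\pa_{z_0},\dots,\pa_{z_k},\pa_w]$ by an orientation of the connected group $\mathrm{Aut}(D^2)$. The map $f$ permutes $k+1$ coordinates cyclically, so $f^*O=(-1)^kO$. This proves (c).
\end{proof}

\subsection{Proof for \texorpdfstring{$k=-1$}{k=-1}}

\begin{proof}[Proof of Theorem~\ref{properties}(d)]
For a smooth domain, $\tr\sigma(u,z)\in o(D_u)\otimes\E$ is independent of $z$, by~\eqref{basepoint}. So the equation $\tr Q_{0,l}=\mO^{Fb}\otimes Fb_0^*Q_{-1,l}$ defines $Q_{-1,l}$ on $\mM^\circ$. Near a nodal disk, choose a local section of $Fb_0$ that avoids the nodes. Pulling back along it extends $Q_{-1,l}$ continuously.

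Consider the face of $\mM_{1,l}(\beta)$ that lies over the given face and has $z_0$ on the first component. Theorem~\ref{main}, with $k=k_2=0$ and $i=1$, gives $\vartheta^*\pa Q_{0,l}=-Q_{1,I_1}\circ_1Q_{0,I_2}$. Use (c) to move the zeroth marked point of the first component to the node, and then use (b). For $a$ in the fiber of $\mR$ at the node, this gives
\[
\tr\big(Q_{1,I_1}(a)\cdot1\big)=-\mO^{Fb}\otimes\tr(Q_{0,I_1}\,a).
\]
Since $Q_{0,I_1}$ and $Q_{0,I_2}$ have even degree,
\[
\vartheta^*\pa\tr Q_{0,l}=\mO^{Fb}\otimes\tr(Q_{0,I_1}Q_{0,I_2}).
\]
Both $b$ and $\mO^{Fb}$ are odd, so the left side equals $-\mO^{Fb}\otimes\vartheta^*\pa Q_{-1,l}$.
\end{proof}

\subsection{Curvature}\label{proofcurv}

\begin{proof}[Proof of Theorem~\ref{properties}(e)]
Put $\bar a_j=c_{0j}(a_j)$ and $\Theta_j=\Theta_{z_0z_j}$, with $\Theta_0=0$ and $\Theta_{k+1}=\Theta_\pa$. Evaluate all one-forms on a fixed tangent vector. By~\eqref{variation} and (C4),
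\begin{align*}
(\nabla Y_u)(a_1,\dots,a_k)
&=\sum_{j=1}^k\bar a_1\cdots[\Theta_j,\bar a_j]\cdots\bar a_k\,\sigma+\bar a_1\cdots\bar a_k\,\Theta_{k+1}\,\sigma\\
&=\sum_{i=1}^{k+1}\bar a_1\cdots\bar a_{i-1}\,(\Theta_i-\Theta_{i-1})\,\bar a_i\cdots\bar a_k\,\sigma.
\end{align*}
The fiber of $Fb_i$ is the arc from $z_{i-1}$ to $z_i$. So the $i$th summand is the pushforward along $Fb_i$ of $Y_u(a_1,\dots,a_{i-1},evb_i^*\Theta,a_i,\dots,a_k)$, for the counterclockwise orientation $-\mO^{Fb}$. By~\eqref{forget}, $(-\mO^{Fb})\otimes O_{k,l}=(-1)^{i+k}O_{k+1,l}$. This gives the formula.
\end{proof}

\subsection{Base change}
The results of~\cite{KS1} are stated for families of pairs $(X,L)$ over a base $\Omega$. In that setting, define a spin datum on the total space of $L$ using the vertical tangent bundle $T^vL$. Again $V=T^vL$ is always available. Each vertical disk gives a boundary problem, so the proof of Proposition~\ref{clifford} supplies $\sigma$, continuously over $\Omega$. Formula~\eqref{defQ} then defines the orientors.

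Theorem~\ref{main} and Theorem~\ref{properties}(a)--(d) are pointwise identities. So they hold in families, with orientation lines taken relative to $\Omega$. Pullback along a map $\Omega'\to\Omega$ does not change the boundary problem of a disk, so the orientors commute with base change.

\section{The \texorpdfstring{$A_\infty$}{A-infinity} algebra}\label{algsection}
Let $\mM=\mM_{k+1,0}(\beta)$ and $Q=Q^\beta_{k,0}$. Let $\alpha=evb_1^*\alpha_1\otimes\dots\otimes evb_k^*\alpha_k$ and $\xi=Q\alpha$. For a flat coefficient system, $\xi$ is smooth. For a curved Clifford system, holonomy may fail to be differentiable in the gluing parameter, so we need the following lemma.

\begin{lemma}\label{analysis}
Assume \emph{(F)}, and let $\mR=\mR_V$. Then $(evb_0)_*\xi$ is smooth, $d\xi$ is integrable, and~\eqref{stokes} holds for $\xi$ as an identity of currents.
\end{lemma}

\begin{proof}
Let $U$ be a small coordinate ball in $L$. Lift its coordinate vector fields through $evb_0$ to vector fields on $\mM$ tangent to all boundary faces. Lift these in turn through each $Fb_i$ to vector fields on $\mM_{k+2,0}(\beta)$ tangent to all faces. The second lift exists by (F) and a partition of unity, since $x\pa_x$ lifts $\varepsilon\pa_\varepsilon$ when $\varepsilon=xy$.

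Flowing successively along the lifts identifies the parts of these spaces over $U$ with $U\times Z$ and $U\times Z_i$, where $Z,Z_i$ are compact. Under this identification, $Fb_i=\mathrm{id}\times F_i$. By (F) and compactness, the fibers of $F_i$ have uniformly bounded length.

The $i$th boundary arc of the disk $(p,\zeta)\in U\times Z$ is the image of $\{p\}\times F_i^{-1}(\zeta)$ under the smooth map $evb_i$. Transport along it solves a linear differential equation on an interval of bounded length. Each $p$-derivative of the coefficients is bounded, uniformly in $\zeta$ and locally uniformly in $p$. The same bounds therefore hold for the $c_{0j}$, for $h$, and for the lift $\sigma$ of $h$. Differentiating under the integral over $Z$ shows that $(evb_0)_*\xi$ is smooth.

Over $\mM\setminus\pa\mM$, the maps $Fb_i$ are proper submersions, so $\xi$ is smooth there. We have
\begin{equation}\label{leibniz}
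d\xi=(\nabla Q)\alpha+(-1)^kQ(d\alpha).
\end{equation}
The second term is bounded. By Theorem~\ref{properties}(e), the first is a sum of pushforwards of bounded forms on compact spaces. Its pairing with a test form $\eta$ is therefore bounded by a constant times $\sup|\eta|$, so it is integrable.

Finally, multiply $\xi$ by cutoff functions that vanish near $\pa\mM$, apply Stokes' theorem against a test form on $L$, and let the cutoffs tend to $1$. The terms containing $d\xi$ converge by integrability. The terms containing derivatives of the cutoffs converge to the boundary integral, because $\xi$ is continuous up to $\pa\mM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebra}]
For $\beta=\beta_0$ and $k=0,1$, equation~\eqref{ainf} says that $d\Theta=0$ and $d^2=[\Theta,\cdot\,]$.

In the other cases, apply~\eqref{stokes} to $\xi$. Expand $d\xi$ by~\eqref{leibniz} and Theorem~\ref{properties}(e), and expand $b\,\xi$ by Theorem~\ref{main}. Fubini's theorem and base change give
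\[
d\circ\fq_k^\beta=(-1)^k\sum_{i=1}^k\fq_k^\beta\circ_id+\sum_{i=1}^{k+1}(-1)^{i+k}\fq_{k+1}^\beta\circ_i\Theta+\sum_\vartheta(-1)^{i+ik_2+k}\fq_{k_1}^{\beta_1}\circ_i\fq_{k_2}^{\beta_2}.
\]
All terms are smooth forms. The last sum runs over the boundary faces of $\mM$. The terms of~\eqref{ainf} missing from it are those with $(k_1,\beta_1)=(1,\beta_0)$, with $(k_2,\beta_2)=(1,\beta_0)$, or with $(k_2,\beta_2)=(0,\beta_0)$. Their signs in~\eqref{ainf} are $-1$, $(-1)^k$ and $(-1)^{i+k}$, respectively. So the displayed identity is~\eqref{ainf}. By Gromov compactness, the sums over $\beta$ converge in the Novikov completion.

By Theorem~\ref{properties}(a), $\fq_2^{\beta_0}$ is the product. For $k\ge3$, the integrand of $\fq_k^{\beta_0}$ is pulled back from $L$ and the fibers have positive dimension, so $\fq_k^{\beta_0}=0$.

Suppose $\alpha_i=1$ and $(k,\beta)\ne(1,\beta_0),(2,\beta_0)$. By~\eqref{defQ} and~\eqref{forget}, the integrand on $\mM^\circ$ is $\pm\mO^{Fb}$ tensored with a form pulled back by $Fb_i$. Its pushforward vanishes. Since also $d1=0$, the element $1$ is a strict unit.

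Write $\langle\alpha,\alpha'\rangle=\int_L\tr(\alpha\alpha')$. This pairing is nondegenerate because the trace is. Integrating Theorem~\ref{properties}(c) over $\mM$ gives the cyclic identity
\[
\langle\fq_k^\beta(\alpha_2,\dots,\alpha_k,\alpha_0),\alpha_1\rangle=(-1)^{k+|\alpha_1|\sum_{j\ne1}|\alpha_j|}\langle\fq_k^\beta(\alpha_1,\dots,\alpha_k),\alpha_0\rangle.
\]
For $(k,\beta)=(1,\beta_0)$, the same identity follows from Stokes' theorem on $L$ and~\eqref{trace}.
\end{proof}

\section{Real Grassmannians}\label{grasssection}

\begin{proof}[Proof of Theorem~\ref{grass}]
Fix $x\in L$, and let $Z$ be the fiber of $evb_0:\mM_{1,0}(\beta)\to L$ over $x$. A stable disk of degree $\beta$ doubles to a curve of Pl\"ucker degree one. So it has exactly one nonconstant component, which is half of a real line. With only one marked point, stability excludes constant components.

A line through $x$ consists of the subspaces between a hyperplane in $x$ and a $(p+1)$-plane containing $x$. Taking tangents identifies the real lines through $x$ with the rank one elements of $T_xL=\mathrm{Hom}(x,x^\perp)$, up to scale. The two halves of a real line induce opposite orientations on their common boundary. Hence $Z$ is the manifold of rank one elements of unit norm,
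\[
Z=(S^{p-1}\times S^{N-p-1})/\{\pm1\}.
\]
Both spheres are connected, and the involution has degree $(-1)^N=-1$. So $Z$ is connected and non-orientable.

For $(k,l)\ne(0,0)$, map $Z$ into $\mM_{k+1,l}(\beta)$ by attaching each disk at its marked point to a fixed constant disk that carries all the marked points. For $(k,l)=(0,0)$, use the inclusion. In either case, every $evb_j$ is constant on $Z$, and $\mK_{evb_0}|_Z$ is $o(TZ)$ tensored with a constant line.

An orientation-reversing loop in $Z$ thus acts trivially on the source of $Q$ and by $-1$ on its target. So $2Q=0$ along $Z$. The spaces $L$ and $Z$ are connected, and so are the fibers of the forgetful maps. Hence $\mM_{k+1,l}(\beta)$ is connected. Since $Q$ is locally constant, $2Q=0$ everywhere.
\end{proof}

On these same moduli spaces, the orientors of Theorem~\ref{main} with $V=TL$ vanish nowhere.

\begin{thebibliography}{99}
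\bibitem{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.
\bibitem{Ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977).
\bibitem{DK} P. Donovan and M. Karoubi, \emph{Graded Brauer groups and $K$-theory with local coefficients}, Publ. Math. IH\'ES \textbf{38} (1970).
\bibitem{FW} D. Freed and E. Witten, \emph{Anomalies in string theory with D-branes}, Asian J. Math. \textbf{3} (1999).
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.
\bibitem{Ge} P. Georgieva, \emph{The orientability problem in open Gromov--Witten theory}, Geom. Topol. \textbf{17} (2013), arXiv:1207.5471.
\bibitem{GS} Y. Groman and J. P. Solomon, \emph{A reverse isoperimetric inequality for $J$-holomorphic curves}, Geom. Funct. Anal. \textbf{24} (2014).
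\bibitem{KS1} O. Kedar and J. P. Solomon, \emph{$A_\infty$ relations in orientor calculus on moduli of stable disk maps}, arXiv:2211.05117.
\bibitem{KS2} O. Kedar and J. P. Solomon, \emph{The Fukaya $A_\infty$ algebra of a non-orientable Lagrangian}, arXiv:2211.05439.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.
\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, AMS, 2012.
\bibitem{Ze} A. Netser Zernik, \emph{Moduli of open stable maps to a homogeneous space}, arXiv:1709.07402.
\bibitem{Ra} M. Rabah, \emph{A Lagrangian Floer theory over the integers and finite fields}, arXiv:2611.16410.
\bibitem{Re} S. Rezchikov, \emph{Floer homology via twisted loop spaces}, arXiv:1909.01325.
\bibitem{So} J. P. Solomon, \emph{Intersection theory on the moduli space of holomorphic curves with Lagrangian boundary conditions}, Ph.D. thesis, MIT, 2006.
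\bibitem{ST} J. P. Solomon and S. Tukachinsky, \emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov--Witten axioms}, J. Symplectic Geom. \textbf{20} (2022).
\bibitem{WW} K. Wehrheim and C. Woodward, \emph{Orientations for pseudoholomorphic quilts}, preprint, 2015.
\bibitem{Za} F. Zapolsky, \emph{The Lagrangian Floer-quantum-PSS package and canonical orientations in Floer theory}, preprint, 2015.
\bibitem{Zi} A. Zinger, \emph{The determinant line bundle for Fredholm operators: construction, properties, and classification}, Math. Scand. \textbf{118} (2016).
\end{thebibliography}

\end{document}
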